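# The Schrödinger GNS representation on a cotangent bundle by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordemann, Neumaier and Waldmann proved that integration over the zero section of $T^*Q$ is a positive functional for their Weyl-ordered star product, and that its GNS representation is the Schrödinger representation. We derive this theorem from one first-order identity: the Laplacian that defines the Weyl ordering is minus the transpose of the geodesic spray. We also give a short, independent proof of their theorem that every homogeneous star product on $T^*Q$ is strongly closed. The first obstruction is a vector field, and scaling forces it to vanish.

## 1. The theorems

Let $Q$ be an $n$-manifold with a torsion-free connection $\nabla$ and a smooth positive density $\mu$. Let $\iota:Q\to T^*Q$ be the zero section. We use bundle coordinates $(q,p)$ on $T^*Q$ and $(q,v)$ on $TQ$, and sum over repeated indices. Functions are complex-valued, and functions on $Q$ are also viewed as functions on either bundle.

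The formal parameter $\lambda$ is real. Put $t=\lambda/i$, so that $\bar t=-t$. A *star product* is an associative product $\sum\lambda^rC_r$ with bidifferential $C_r$, such that $C_0(f,g)=fg$ and $C_1(f,g)-C_1(g,f)=i\{f,g\}$.

Let $\mathcal A=C^\infty(T^*Q)[[\lambda]]$. Let $\mathcal A_Q$ consist of the series in which the support of each coefficient meets the zero section in a compact set. Differential operators do not enlarge supports, so $\mathcal A_Q$ is a two-sided ideal for any star product. Put
$$
\omega(f)=\int_Q\iota^*f\,\mu\quad(f\in\mathcal A_Q),\qquad
\mathfrak H=C_c^\infty(Q)[[\lambda]],\qquad
(\phi,\psi)=\int_Q\bar\phi\,\psi\,\mu .
$$
The last integral makes sense whenever one of $\phi,\psi$ lies in $\mathfrak H$. A real series is *positive* if its lowest nonzero coefficient is positive. Thus $(\psi,\psi)>0$ for $0\ne\psi\in\mathfrak H$.

**Standard ordering.** For $f\in\mathcal A$ and $\psi\in C^\infty(Q)[[\lambda]]$, set
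$$
\rho_S(f)\psi=\sum_{r\ge0}\frac{t^r}{r!}\,
\iota^*(\partial_{p_{j_1}}\cdots\partial_{p_{j_r}}f)\,(\nabla^r\psi)_{j_1\dots j_r}.
$$
Call $f$ *polynomial* if each of its coefficients is polynomial in $p$. The map $\rho_S$ is injective on polynomials. The standard-ordered product $\star_S$ of [2, 3] is the unique star product that preserves polynomials and satisfies $\rho_S(f\star_Sg)=\rho_S(f)\rho_S(g)$. These facts only set up the objects in the theorem. For completeness, the Appendix proves injectivity, existence and uniqueness directly.

**Weyl ordering.** Define the one-form $\alpha$ by $\nabla\mu=\alpha\otimes\mu$, and put
$$
\Delta=\partial_{p_j}\circ\big(\partial_{q^j}+\Gamma^l_{jk}p_l\partial_{p_k}+\alpha_j\big).
$$
This does not depend on the chart, since the first two terms in parentheses form the horizontal lift of $\partial_{q^j}$. As in [3], define
$$
N=e^{t\Delta/2},\qquad f\star g=N^{-1}(Nf\star_SNg),\qquad \rho(f)=\rho_S(Nf).
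$$
By definition, $\rho(f\star g)=\rho(f)\rho(g)$.

The main theorem of [3] is the following (Proposition 4.2 and Theorem 4.3 there). It extends the flat case treated in [5]. We include part (1), which [3] takes from [2].

**Theorem A.**

1. For $f,g\in\mathcal A$ and $\phi,\psi\in\mathfrak H$, we have $(\phi,\rho(f)\psi)=(\rho(\bar f)\phi,\psi)$ and $\overline{f\star g}=\bar g\star\bar f$.

2. For $f,g\in\mathcal A_Q$,
$$
\omega(Nf)=\omega(f),\qquad
\omega(f\star g)=\int_Q\iota^*(N^{-1}f)\,\iota^*(Ng)\,\mu,\qquad
\omega(\bar f\star f)\ge0 .
$$
The Gel'fand ideal $\mathcal J=\{f\in\mathcal A_Q:\omega(\bar f\star f)=0\}$ equals $\{f\in\mathcal A_Q:\iota^*Nf=0\}$, and it is a left ideal of $\mathcal A$.

3. Give $\mathcal A_Q/\mathcal J$ the inner product $\omega(\bar f\star g)$. Then $[f]\mapsto\iota^*Nf$ is an isometric isomorphism onto $\mathfrak H$, with inverse $\chi\mapsto[\chi]$. For every $f\in\mathcal A$, it carries the GNS operator $[g]\mapsto[f\star g]$ to $\rho(f)$.

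A star product is *homogeneous* if $\lambda\partial_\lambda+p_j\partial_{p_j}$ is a derivation of it. The second principal result of [3] is Theorem 8.5 there.

**Theorem B.** Let $*$ be any homogeneous star product on $T^*Q$, and let $\Omega$ be the Liouville density. If $f,g\in\mathcal A$ and the coefficients of $g$ have compact support, then
$$\int_{T^*Q}(f*g-g*f)\,\Omega=0 .$$

## 2. Earlier proofs and what is new

**Theorem A.** The proof in [3] has three stages.

- The formula $\rho_S(f)^\dagger=\rho_S(N^2\bar f)$ is obtained in a chart by iterated integration by parts [2, Theorem 7.3], and is then globalised.
- A cutoff argument gives $\omega\circ N^{-2}=\omega$. Inverting $\mathrm{id}+N$ then gives $\omega\circ N=\omega$.
- A second cutoff argument computes $\omega(f\star g)$.

The theorem is recalled in [4] and [11], and the calculus has a textbook account in [12]. I know of no essentially shorter proof.

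The proof below needs one local calculation, in which two Christoffel terms cancel. Since the spray is a derivation, exponentiating that calculation gives a visibly Hermitian formula (3) for the matrix elements of $\rho(f)$. The formula shows that $\omega$ is the vector functional of the constant function $1$, and the theorem follows. We compute no adjoint of a higher-order operator, use no cutoffs, and do not invert $\mathrm{id}+N$.

The ingredients have precedents. Our Lemma is a close relative of two facts in [4]: $\Delta$ acts on symmetric tensors as the divergence, and $[\Delta,\mathsf F(\gamma)]=\mathsf F(\mathsf D\gamma)$ in the notation used there. For polynomial $f$, formula (3) says that $\rho$ agrees with Emmrich's geodesic midpoint rule [7]. This is stated in [3, Lemma 6.3], after the GNS theorem, where its proof is omitted as "an easy but lengthy calculation". What is new here is the short derivation of (3) and its use to prove all of Theorem A.

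**Theorem B.** The proof in [3] first shows by induction that homogeneous operators of negative degree have vanishing integrals. It then writes polynomials locally as $*$-polynomials in functions of degree at most one, using [2]. Finally it passes to smooth functions by Stone–Weierstrass and a further induction. The same scheme is used for duals of Lie algebras in [1], and the result is extended to Lie algebroids in [10]. One can also argue from the existence of normalised traces [8], but that rests on local equivalence with the Moyal product.

Our proof uses no polynomials, generators, approximation or existence theorem for traces. The idea that a cocycle or derivation measures the failure of the trace property is familiar from [6, 9, 13]. The new step is to apply it at the first nonzero order, where scaling finishes the proof.

## 3. Proof of Theorem A

Let $\mathcal P$ be the algebra of power series in $\lambda$ whose coefficients are smooth functions on $TQ$ polynomial in $v$. The geodesic spray
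$$
D=v^j\partial_{q^j}-\Gamma^l_{jk}v^jv^k\partial_{v^l}
$$
is a real derivation of $\mathcal P$. Hence $E=e^{tD/2}$ is an algebra automorphism, with $E1=1$ and $\overline{Ea}=E^{-1}\bar a$.

The duality between $TQ$ and $T^*Q$ gives a real, $C^\infty(Q)$-bilinear pairing
$$
\langle f,a\rangle=\iota^*\big(a(q,\partial_p)f\big)\in C^\infty(Q)[[\lambda]]
\qquad(f\in\mathcal A,\ a\in\mathcal P).
$$
Differentiating along geodesics gives $D^r\psi=(\nabla^r\psi)(v,\dots,v)$. So the definition of $\rho$ reads
$$
\rho(f)\psi=\langle Nf,E^2\psi\rangle. \tag{1}
$$

**Lemma.** $\langle\Delta f,a\rangle+\langle f,Da\rangle=\operatorname{div}_\mu X$, where $X=\langle f,v^ja\rangle\,\partial_{q^j}$.

*Proof.* The vector field $X$ is globally defined, because the $v^j$ transform as vector components. Write $\mu=m\,|dq|$ in a chart. Then $\alpha_j=\partial_{q^j}\log m-\Gamma^k_{kj}$, so
$$
\Delta f=m^{-1}\partial_{q^j}(m\,\partial_{p_j}f)+\Gamma^l_{jk}\,p_l\,\partial_{p_j}\partial_{p_k}f .
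$$
Taking $a$ to be a monomial in $v$, one sees that
$$
\langle\partial_{p_j}f,a\rangle=\langle f,v^ja\rangle,\qquad
\langle p_lf,a\rangle=\langle f,\partial_{v^l}a\rangle .
$$
Therefore $\langle p_l\partial_{p_j}\partial_{p_k}f,a\rangle=\langle f,v^jv^k\partial_{v^l}a\rangle$, and the Christoffel terms of $\Delta$ and $D$ cancel. What remains is
$$
\langle m^{-1}\partial_{q^j}(m\,\partial_{p_j}f),a\rangle+\langle\partial_{p_j}f,\partial_{q^j}a\rangle
=m^{-1}\partial_{q^j}(mX^j).\qquad\square
$$

**The midpoint formula.** Suppose that $f\in\mathcal A_Q$, or that each coefficient of $a$ is supported over a compact subset of $Q$. Then the coefficients of $X$ have compact support, so
$$\int\langle\Delta f,a\rangle\,\mu=-\int\langle f,Da\rangle\,\mu .$$
The operators $\Delta$ and $D$ preserve these support conditions. We may therefore exponentiate:
$$
\int_Q\langle Nf,a\rangle\,\mu=\int_Q\langle f,E^{-1}a\rangle\,\mu. \tag{2}
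$$

Now let $\phi,\psi\in C^\infty(Q)[[\lambda]]$. Assume that $f\in\mathcal A_Q$, or that one of $\phi,\psi$ lies in $\mathfrak H$. Take $a=\bar\phi\cdot E^2\psi$ in (2). By (1) and the multiplicativity of $E^{-1}$,
$$
\boxed{\;(\phi,\rho(f)\psi)=\int_Q\big\langle f,\ \overline{E\phi}\cdot E\psi\big\rangle\,\mu .\;} \tag{3}
$$
Conjugating (3) exchanges $\phi$ with $\psi$ and replaces $f$ by $\bar f$. Setting $\phi=\psi=1$ turns its right side into $\omega(f)$. So, under the same support conditions,
$$
(\phi,\rho(f)\psi)=(\rho(\bar f)\phi,\psi),\qquad \omega(f)=(1,\rho(f)1). \tag{4}
$$

**Part (1).** The first claim is in (4). It shows that $\rho(\overline{f\star g})$ and $\rho(\bar g\star\bar f)$ are both adjoint to $\rho(f)\rho(g)$ on $\mathfrak H$, so they are equal. For polynomial $f,g$, injectivity gives $\overline{f\star g}=\bar g\star\bar f$. Both sides are bidifferential in $\bar f,\bar g$, and polynomials realise every finite jet. So the identity holds for all $f,g$.

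**Parts (2) and (3).** Define $U:\mathcal A_Q\to\mathfrak H$ by $Uf=\rho(f)1=\iota^*Nf$. By (4), for $f,g\in\mathcal A_Q$,
$$
\omega(f)=(1,Uf)=\omega(Nf),\qquad
\omega(\bar f\star g)=(1,\rho(\bar f)Ug)=(Uf,Ug).
$$
Since $\overline{Nf}=N^{-1}\bar f$, the second identity is the product formula in part (2). It also shows that $\omega$ is positive, that $\mathcal J=\ker U$, and that $U$ induces an isometry $\mathcal A_Q/\mathcal J\to\mathfrak H$.

For $\chi\in\mathfrak H$ we have $\chi\in\mathcal A_Q$ and $\Delta\chi=0$, so $U\chi=\chi$. Thus the isometry is onto and has the stated inverse. Finally, for $f\in\mathcal A$ and $g\in\mathcal A_Q$,
$$
U(f\star g)=\rho(f)\rho(g)1=\rho(f)\,Ug .
$$
Hence $\mathcal J$ is a left ideal of $\mathcal A$, and $U$ carries the GNS representation to $\rho$. $\blacksquare$

## 4. Proof of Theorem B

Write $*=\sum\lambda^rC_r$ and $[f,g]=f*g-g*f$. For smooth $f$ and compactly supported smooth $u$, put
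$$
\int[f,u]\,\Omega=\sum_r\lambda^rB_r(f,u).
$$
It suffices to show that every $B_r$ vanishes. Clearly $B_0=0$. Also $B_1=0$, because Hamiltonian vector fields preserve $\Omega$.

Let $r\ge2$, and assume that $B_k=0$ for $k<r$. Moving all derivatives off $u$ gives a unique linear operator $V$ on $C^\infty(T^*Q)$ with
$$
B_r(f,u)=\int(Vf)\,u\,\Omega .
$$

*$V$ is a vector field.* Associativity gives $[f*g,u]=[f,g*u]+[g,u*f]$. Integrate, and take the coefficient of $\lambda^r$. Since the lower $B_k$ vanish,
$$
B_r(fg,u)=B_r(f,gu)+B_r(g,uf).
$$
As $u$ is arbitrary, $V(fg)=(Vf)g+f\,Vg$. So $V$ is a smooth complex vector field.

*$V$ vanishes.* For $s>0$ put $f_s(q,p)=f(q,sp)$. Homogeneity, integrated along the flow of $p_j\partial_{p_j}$, says that $C_r(f_s,u_s)=s^rC_r(f,u)_s$. Also $\int u_s\,\Omega=s^{-n}\int u\,\Omega$. Hence
$$
\int V(f_s)\,u_s\,\Omega=s^{r-n}B_r(f,u)=s^r\int(Vf)_s\,u_s\,\Omega ,
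$$
so $V(f_s)=s^r(Vf)_s$. Writing $V=a^j\partial_{q^j}+b_j\partial_{p_j}$, this means
$$
a^j(q,p)=s^r\,a^j(q,sp),\qquad b_j(q,p)=s^{r-1}\,b_j(q,sp).
$$
Let $s\to0$. Since $r\ge2$, we get $V=0$, and so $B_r=0$. $\blacksquare$

*Remark.* The symplectic structure was used only to get $B_1=0$. The same proof works for a homogeneous star product on any vector bundle, with any fibrewise constant positive density whose integral annihilates Poisson brackets. This is the setting of the trace theorems in [1, Theorem 3.4] and [10].

## 5. The WKB application

For completeness we deduce the WKB expansion of [3, §7]. No novelty is claimed here. The explicit quantised fibre translations that we use are due to [4].

Let $w$ be a real function on an open subset of $Q$. Replacing $\psi$ by $w\psi$ in (3) gives $\rho(f\star w)=\rho\big((Ew)(q,\partial_p)f\big)$. As in part (1), it follows that $f\star w=(Ew)(q,\partial_p)f$. Conjugation gives $w\star f=(E^{-1}w)(q,\partial_p)f$.

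Let $\beta$ be a closed real one-form, viewed as a function on $TQ$. Locally $\beta=Dw$, so
$$
\frac i\lambda\,(w\star f-f\star w)=-b(q,\partial_p)f,\qquad
b=\frac{\sinh(tD/2)}{tD/2}\,\beta=\beta+O(\lambda^2).
$$
This is a globally defined real derivation of $\star$. Its flow $A_s$ is the substitution $p\mapsto p-s\beta$ composed with the formal series $\exp(-s(b-\beta)(q,\partial_p))$, and these two factors commute. Differentiating $A_{-s}(A_sf\star A_sg)$ in $s$ shows that $A_s$ is an automorphism, and it commutes with conjugation.

By Theorem A, $\omega\circ A_{-s}$ is positive on $A_s\mathcal A_Q$, and $UA_{-s}$ identifies its GNS representation with $\rho\circ A_{-s}$.

Suppose that $H\in C^\infty(T^*Q)$ equals a constant $c$ on the graph of $\beta$. Put $K(q,p)=H(q,p+\beta)$. Then $A_{-1}H=K+O(\lambda^2)$, and (1) gives
$$
\rho(A_{-1}H)=c+\sum_{k\ge1}\lambda^kL_k,\qquad
iL_1=\iota^*(\partial_{p_j}K)\,\partial_{q^j}+\tfrac12\,\iota^*\Delta K,
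$$
where the $L_k$ are differential operators. Let $\chi=\sum\lambda^r\chi_r$ have smooth or distributional coefficients. Comparing powers of $\lambda$ shows that $\rho(A_{-1}H)\chi=c\chi$ is equivalent to the WKB transport equations
$$
L_1\chi_0=0,\qquad L_1\chi_r=-\sum_{d<r}L_{r+1-d}\,\chi_d\quad(r\ge1).
$$

## Appendix. The standard-ordered product

*Injectivity.* Let $f=\sum\lambda^kf_k$ be polynomial. The coefficient of $\lambda^k$ in $\rho_S(f)$ is
$$\sum_{r\le k}\frac{(-i)^r}{r!}\,\langle f_{k-r},D^r(\cdot)\rangle .$$
The $r$-th term has order at most $r$. It depends only on the degree-$r$ part of $f_{k-r}$, and that part is its order-$r$ symbol up to a nonzero constant. If $\rho_S(f)=0$, descending induction on $r$ shows that all these parts vanish. So $f=0$.

*Uniqueness.* Injectivity determines $\star_S$ on polynomials, and polynomials determine bidifferential operators. The Fedosov product of [2, 3] is homogeneous, hence preserves polynomials, and is represented by $\rho_S$. It is therefore this product.

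*Existence.* By uniqueness, local solutions glue, so we work in a chart. With multi-indices, put
$$
\operatorname{Op}(f)=\sum_J\frac{\iota^*\partial_p^Jf}{J!}\,(t\partial_q)^J,\qquad
f\star_0g=\sum_J\frac{t^{|J|}}{J!}\,\partial_p^Jf\;\partial_q^Jg .
$$
Here $\star_0$ is the usual flat star product. The Leibniz rule gives $\operatorname{Op}(f\star_0g)=\operatorname{Op}(f)\operatorname{Op}(g)$.

The geodesic with initial data $(q,v)$ has Taylor series $q+tv+tR$, where $R^j=\sum_{k\ge2}t^{k-1}D^kq^j/k!$. By Taylor's formula,
$$
e^{tD}\psi=\sum_{I,J}\frac{R^Iv^J}{I!\,J!}\,(t\partial_q)^{I+J}\psi .
$$
Pair this with $f$, and use $\operatorname{Op}(p^Ig)=\operatorname{Op}(g)(t\partial_q)^I$. The result is
$$
\rho_S(f)=\operatorname{Op}(Tf),\qquad T=\sum_I\frac{p^I}{I!}\,R(q,\partial_p)^I .
$$
The series $R$ is divisible by $\lambda$, and its coefficients are polynomials in $v$ with no terms of degree below two. So $T=\mathrm{id}+O(\lambda)$ is an invertible series of differential operators that fixes $1$ and does not raise the degree in $p$. Hence $f\star_Sg=T^{-1}(Tf\star_0Tg)$ has the required properties. $\square$
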